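\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[plainpages=false]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{P}}
\newcommand{\na}{\nabla}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\epsilon}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Rc}{\mathrm{Rc}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\bmu}{\boldsymbol{\mu}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\title{On the curvature bound for K\"ahler Ricci shrinkers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Li and Wang that K\"ahler Ricci shrinker surfaces have bounded curvature. The argument bounds the scalar curvature in every dimension, explicitly in terms of the entropy. It follows the one-form method of Jian--Song and Li--Zhang, with an elementary $L^1$ estimate in place of the compactness theory of Ricci flows.
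\end{abstract}

\tableofcontents

\section{Introduction}

Let $(M^n,g)$ be a connected complete Riemannian manifold and $f$ a smooth function on it. The triple $(M^n,g,f)$ is called a Ricci shrinker when
\begin{align}\label{E100}
\Rc+\Hess f=\frac12 g.
\end{align}
We fix the additive constant in $f$, and then define the entropy $\bmu$, by
\begin{align}\label{E101}
R+|\na f|^2=f,\qquad \bmu:=\log\int (4\pi)^{-n/2}e^{-f}\,dV.
\end{align}
If $g$ is K\"ahler with complex structure $J$, we speak of a K\"ahler Ricci shrinker, and in this case $\xi:=J\na f$ is a Killing field. Throughout, $n$ is the real dimension, so a K\"ahler Ricci shrinker surface has $n=4$.

These surfaces are completely classified. The closed ones are the del Pezzo surfaces with their soliton metrics. The noncompact ones live on $\C^2$, on $\CP^1\times\C$, and on the one-point blowups of these two manifolds. The noncompact list was obtained in \cite{CDS24,CCD22,BCCD24} under the assumption of bounded scalar curvature, and Li and Wang \cite[Theorem 1.2]{LW23} showed that this assumption always holds. Our purpose is to give a simple proof of their theorem, in the following form.

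\begin{thm}[\textbf{Main result}]\label{T101}
There is an absolute constant $C$ such that every K\"ahler Ricci shrinker of real dimension $n$ satisfies
\begin{align*}
0\le R\le e^{C(n-\bmu)}.
\end{align*}
For a K\"ahler Ricci shrinker surface, the sectional curvature is bounded as well.
\end{thm}

As in \cite{LW23}, the second assertion follows from the first by an estimate of Munteanu and Wang \cite{MW15}. We know of two earlier proofs that $R$ is bounded.

(I) \textit{Canonical neighborhoods.} The proof in \cite{LW23} is specific to surfaces. It models the regions of large scalar curvature on steady soliton orbifolds or on $\CP^1\times\C$, and then follows $R$ along the flow of $\na f$. The models come from the weak compactness of Ricci shrinkers, Bamler's theory of $\mathbb F$-limits \cite{Bam23,Bam20b}, and a classification of ancient solutions.

(II) \textit{The one-form method.} In proving a Type I scalar curvature bound for compact K\"ahler Ricci flows, Jian and Song \cite{JS26} controlled $R$ by the distance from a certain one-form to the closed forms, measured with the conjugate heat kernel. Li and Zhang \cite{LZ26} adapted this method to shrinkers and bounded $R$ in all dimensions, improving a subquadratic estimate of Esparza and Zhang \cite{EZ26}. The central step of \cite{LZ26} is a contraction estimate at the scales where the entropy is almost constant. It is obtained from compactness and a weighted Bochner vanishing argument, and relies on the extension to shrinkers \cite{LW20,LW24} of Bamler's heat kernel, compactness and regularity theory.

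We take from (II) the distance just mentioned, the reduction of the theorem to a bound for it, and the iteration over scales. Our contribution is to replace the central step by a direct estimate on $M$ itself. No limit spaces, noncollapsing theorems or pointwise heat kernel bounds are then needed, and the whole argument can be carried out with the classical semigroup $P_t=e^{t\Delta_f}$ of the fixed metric $g$.

Fix $x\in M$. Let $\rho_t$ be the heat kernel of $\Delta_f=\Delta-\na_{\na f}$ based at $x$, taken with respect to the probability measure $dm=(4\pi)^{-n/2}e^{-f-\bmu}dV$. Set $\nu_t:=\rho_t\,m$, and write $\|\cdot\|_{q,t}$ for the norm of $L^q(\nu_t)$. For $t>0$, define
\begin{align*}
\ep(t):=\|\Hess\log\rho_t\|_{2,t},\qquad b(t):=\|\Hess f\|_{2,t}.
\end{align*}
In the K\"ahler case, let $\eta_t$ be the element of least norm in the $L^2(\nu_t)$-closure of the affine space $\{\xi-\na u\mid u\in C_c^\infty(M)\}$, and put
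\begin{align*}
a(t):=\|\eta_t\|_{2,t}=\inf_{u\in C_c^\infty(M)}\|\xi-\na u\|_{2,t}.
\end{align*}
Up to normalization, $a^2$ is the energy used in \cite{LZ26}.

\begin{thm}[\textbf{Weighted estimates}]\label{T102}
Let $(M^n,g,f)$ be a Ricci shrinker and $x\in M$.
\begin{enumerate}[label=\textnormal{(\Alph*)}]
\item We have
\begin{align*}
\int_t^{t+1}b^2(s)\,ds\le 2n\quad\text{for all } t\ge1,\qquad\text{and}\qquad 2\int_1^\infty\ep^2(s)\,ds\le\frac n2-\bmu.
\end{align*}
\item If the shrinker is K\"ahler, then whenever $b(t)$ and $\ep(t)$ are finite,
\begin{align*}
\|\eta_t\|_{1,t}\le 1+2b^2(t)+2\ep(t)\,a(t).
\end{align*}
\end{enumerate}
\end{thm}

Part (A) is a static version of known facts about the scalar curvature and Perelman's entropy along a conjugate heat kernel (cf.\ \cite{Pe02,Bam20a,LW24}), and we include a short proof. Part (B) is, to our knowledge, new. It comes from testing the Bochner formula for $\eta_t$ against the \emph{bounded} field $\eta_t/\sqrt{1+|\eta_t|^2}$. The usual test field $\eta_t$ produces the error $\int|\Hess\log\rho_t|\,|\eta_t|^2d\nu_t$, which is not controlled by $\ep$ and $a$. With the bounded field, the error is at most $\ep a$.

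\begin{proof}[Outline of proof of Theorem \ref{T101}]
The maximum principle gives $R(x)\le e(n+a^2(1))$, and $a^2(t)\le n$ for large $t$. We must therefore keep $a(t)$ from growing as $t$ decreases. By hypercontractivity, $a(t-1)$ is controlled by the $L^{3/2}$ norm of $\eta_t$. If $a(t)$ is large and $\ep(t)$ is small, part (B) and H\"older's inequality make this norm much smaller than $a(t)$. Hence $a$ can grow past a fixed threshold only at the expense of $\int\ep^2$, which part (A) bounds independently of $x$.
\end{proof}

Section 2 collects the standard facts that we quote. Parts (A) and (B) of Theorem \ref{T102} occupy Sections 3 and 4, and Theorem \ref{T101} is deduced in Section 5.

\section{Preliminaries}

On a Ricci shrinker one has the standard identities
\begin{align}\label{E201}
\Delta_f f=\frac n2-f,\qquad \Delta_fR=R-2|\Rc|^2.
\end{align}

\begin{lem}[\cite{Ch09,CZ10}]\label{L201}
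On a Ricci shrinker, $R\ge0$. The function $f$ is proper and, outside a compact set, comparable to the squared distance from a fixed point. The volume growth is at most Euclidean.
\end{lem}

In particular $|\na f|^2\le f$, the entropy is finite, and $f\in L^2(m)$. Choose a smooth nonincreasing function $\chi$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. The functions $\chi_j:=\chi(f/j)$ have compact support and increase to $1$. By \eqref{E201},
\begin{align}\label{E202}
|\na\chi_j|+|\Delta_f\chi_j|\ \text{ is uniformly bounded and tends to $0$ pointwise.}
\end{align}

We use the basic theory of the heat semigroup on a complete weighted manifold; see \cite[Chapters 7, 8 and 11]{Gr09}. The operator $\Delta_f$ is self-adjoint on the domain $\{u\in L^2(m)\mid\Delta_fu\in L^2(m)\}$. Functions in this domain have gradient in $L^2(m)$ and satisfy Green's formula. The kernel $\rho_t$ is smooth and positive, belongs to this domain, has nonincreasing $L^2(m)$ norm, and solves $\square\rho=0$, where
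\begin{align*}
\square:=\partial_t-\Delta_f.
\end{align*}
Moreover, $P_tu(x)=\int u\,d\nu_t$. Since $1$ and $f-n/2$ are eigenfunctions in $L^2(m)$,
\begin{align}\label{E203}
P_t1=1,\qquad P_tf=\frac n2+e^{-t}\Big(f-\frac n2\Big)\ge e^{-t}f.
\end{align}

The next theorem holds on any complete manifold with $\Rc+\Hess f\ge g/2$. See \cite{BE85} and \cite[Sections 3.2, 5.5 and 5.7]{BGL14}, and also \cite{BBG12} for (iii).

\begin{thm}\label{T201}
The following inequalities hold.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item \emph{(Gradient estimate)} $|\na P_tu|\le e^{-t/2}P_t|\na u|$ for $u\in C_c^\infty(M)$.
\item \emph{(Log-Sobolev inequality)} $\int\rho\log\rho\,dm\le\int\rho|\na\log\rho|^2\,dm$ for smooth $\rho>0$ with $\int\rho\,dm=1$.
\item \emph{(Local hypercontractivity)} If $s,t>0$, $1<q\le2$ and $\frac1{q-1}\le\frac{e^{t+s}-1}{e^t-1}$, then
\begin{align*}
\|P_s\varphi\|_{2,t}\le\|\varphi\|_{q,t+s}\qquad\text{for all measurable }\varphi\ge0.
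\end{align*}
In particular, one may take $q=2$ for every $s>0$, and $q=3/2$ for $s\ge1$.
\end{enumerate}
\end{thm}

Two simple lemmas take care of the noncompactness of $M$.

\begin{lem}\label{L202}
Let $u$ and $h\ge0$ be smooth on $M\times[0,T]$. If $\square u\ge h$ and $u\ge-C_0(1+f)$ for some constant $C_0\ge 0$, then
\begin{align*}
u(T)\ge P_Tu(0)+\int_0^TP_{T-s}h(s)\,ds.
\end{align*}
\end{lem}

\begin{proof}
Adding $C_0e^TP_t(1+f)$ to $u$ changes both sides by the same amount, so by \eqref{E203} we may assume $u\ge0$. On a relatively compact smooth domain, the maximum principle gives the inequality with the Dirichlet semigroup in place of $P_t$. Along an exhaustion of $M$, the Dirichlet heat kernels increase to the heat kernel of $M$.
\end{proof}

\begin{lem}\label{L203}
Let $u,h\ge0$ be smooth on $M\times(0,\infty)$ with $\square u=-h$. If $t\mapsto\int u\,dm$ is locally integrable, then it is everywhere finite and locally absolutely continuous, with derivative $-\int h\,dm$.
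\end{lem}

\begin{proof}
There are arbitrarily small $s>0$ with $u(s)\in L^1(m)$. For such $s$ and any $T>s$,
\begin{align*}
\int\chi_ju(T)\,dm+\int_s^T\!\!\int\chi_jh\,dm\,dt=\int\chi_ju(s)\,dm+\int_s^T\!\!\int u\,\Delta_f\chi_j\,dm\,dt.
\end{align*}
As $j\to\infty$, the last term tends to $0$ by \eqref{E202}, and the others converge monotonically.
\end{proof}

Finally, suppose the shrinker is K\"ahler. Then $\Hess f=g/2-\Rc$ commutes with $J$, so $\na\xi=J\circ\Hess f$ is skew-symmetric and $\na_{\na f}\xi=\Hess f(\xi)$. As a Killing field, $\xi$ satisfies $\Delta\xi=-\Rc(\xi)$. Therefore
\begin{align}\label{E204}
\na_i\xi_k=-\na_k\xi_i,\qquad |\xi|^2=f-R,\qquad|\na\xi|=|\Hess f|,\qquad\Delta_f\xi=-\frac12\xi.
\end{align}
The K\"ahler condition will be used only through \eqref{E204}. By \eqref{E203}, $\xi\in L^2(\nu_t)$, so $\eta_t$ is well defined and
\begin{align}\label{E205}
a^2(t)\le\|\xi\|_{2,t}^2\le\frac n2+e^{-t}f(x).
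\end{align}

\section{Weighted estimates---part A}

In this section, $(M^n,g,f)$ is any Ricci shrinker. The two propositions below together give Theorem \ref{T102} (A).

\begin{prop}\label{P301}
For $t\ge1$, we have $P_tR\le n$ and $\int_t^{t+1}b^2(s)\,ds\le2n$.
\end{prop}

\begin{proof}
For $t\ge 0$, the function
\begin{align*}
\phi_t(r):=\frac{e^tr}{1+\frac2n(e^t-1)r}
\end{align*}
is increasing and concave in $r\ge0$, and $\partial_t\phi_t(r)=\phi_t'(r)(r-\frac2nr^2)$. By \eqref{E201},
\begin{align*}
\square\big(\phi_t(R)\big)=2\phi_t'(R)\Big(|\Rc|^2-\frac{R^2}n\Big)-\phi_t''(R)|\na R|^2\ge0.
\end{align*}
Lemma \ref{L202} yields $P_tR\le\phi_t(R)\le\frac n{2(1-e^{-t})}\le n$ for $t\ge1$.

Next, $\square(e^tR)=2e^t|\Rc|^2\ge2|\Rc|^2$, so the same lemma gives $2\int_0^1P_s|\Rc|^2\,ds\le eR$. Applying $P_t$, we obtain $\int_t^{t+1}P_s|\Rc|^2\,ds\le en/2$ for $t\ge1$. The second assertion follows because $|\Hess f|^2=n/4-R+|\Rc|^2$ and $1/4+e/2<2$.
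\end{proof}

\begin{prop}\label{P302}
We have $2\int_1^\infty\ep^2(t)\,dt\le n/2-\bmu$.
\end{prop}

\begin{proof}
Set $v=\log\rho$, $H(t)=\int v\,d\nu_t$ and $I(t)=\int|\na v|^2d\nu_t$. The Bochner formula and \eqref{E100} give
\begin{align*}
\square(1+\rho v)=-\rho|\na v|^2,\qquad\square(\rho|\na v|^2)=-\rho|\na v|^2-2\rho|\Hess v|^2.
\end{align*}
Since $0\le1+\rho v\le1+\rho^2$, Lemma \ref{L203} applies to the first equation. It shows that $I$ is locally integrable, so the lemma applies to the second equation too. Thus $H$ and $I$ are finite and locally absolutely continuous on $(0,\infty)$, with
\begin{align}\label{E301}
H'=-I,\qquad I'=-I-2\ep^2.
\end{align}
Hence $(I-H)'=-2\ep^2$. As $I-H\ge0$ by Theorem \ref{T201} (ii), we get
\begin{align}\label{E302}
2\int_1^\infty\ep^2\,dt\le I(1)-H(1).
\end{align}
We compare both terms on the right with $c(t):=e^{-t}(f(x)-n/2)$.

\medskip
\textbf{Claim 1:} $y:=I-c\le\dfrac n{2(e^t-1)}$ for all $t>0$.

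\emph{Proof of Claim 1:} We integrate the identity $\rho\Delta v=\Delta_f\rho-\rho|\na v|^2+\la\na f,\na\rho\ra$ against $m$. By Green's formula, \eqref{E201} and \eqref{E203},
\begin{align*}
\int\Delta v\,d\nu_t=-I-\int\Delta_ff\,d\nu_t=-I+c=-y.
\end{align*}
Therefore $y^2\le n\ep^2$, and \eqref{E301} shows that $z:=e^ty$ satisfies
\begin{align*}
z'=-2e^t\ep^2\le-\frac2ne^{-t}z^2.
\end{align*}
If $z(t)\le0$, there is nothing to prove. Otherwise $z>0$ on $(0,t]$, and integrating $(1/z)'\ge\frac2ne^{-t}$ gives $1/z(t)\ge\frac2n(1-e^{-t})$, as claimed.

\medskip
\textbf{Claim 2:} $H-c\ge\bmu$ for all $t>0$.

\emph{Proof of Claim 2:} Since $(H-c)'=-y$, Claim 1 says that
\begin{align*}
N:=H-c+\frac n2\log(1-e^{-t})
\end{align*}
is nondecreasing. As $H-c\ge N$, it suffices to show $\liminf_{t\to0}N\ge\bmu$. Choose a smooth function $\psi$ that equals $d^2(x,\cdot)$ near $x$, is positive away from $x$, and is constant outside a compact set. As $t\to0$,
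\begin{align*}
\int\psi\,d\nu_t=t\Delta_f\psi(x)+o(t)=2nt+o(t),\qquad\int e^{-\psi/4t}\,dm=t^{n/2}e^{-f(x)-\bmu}(1+o(1)),
\end{align*}
where the second formula is a Gaussian integral in normal coordinates. Jensen's inequality for $\nu_t$, applied to the function $-\psi/4t-v$, now gives
\begin{align*}
H(t)\ge-\int\frac\psi{4t}\,d\nu_t-\log\int e^{-\psi/4t}\,dm=f(x)-\frac n2+\bmu-\frac n2\log t+o(1).
\end{align*}
This proves Claim 2.

\medskip
The two claims give $I(1)-H(1)\le n/2-\bmu$, and we conclude by \eqref{E302}.
\end{proof}

\section{Weighted estimates---part B}

\begin{proof}[Proof of Theorem \ref{T102} (B)]
We fix $t$ and drop it from the notation. The measure $\nu$ is a constant multiple of $e^{-h}dV$, where $h=f-v$ and $v=\log\rho$. By \eqref{E100},
\begin{align*}
\Rc+\Hess h=\frac12g-\Hess v.
\end{align*}
Recall from the proof of Proposition \ref{P302} that $\na v\in L^2(\nu)$.

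By its definition, $\eta$ is orthogonal in $L^2(\nu)$ to the gradients of all test functions, and $\xi-\eta$ is an $L^2_{\mathrm{loc}}$ limit of gradients. Since $\na\xi$ is skew-symmetric, we have, in the sense of distributions,
\begin{align}\label{E401}
\na_i\eta_i-h_i\eta_i=0,\qquad\na_i\eta_k-\na_k\eta_i=2\na_i\xi_k.
\end{align}
This is an elliptic system, so $\eta$ is smooth. Differentiate the first equation, commute derivatives, and then use the second. The result is
\begin{align*}
(R_{ik}+h_{ik})\eta_i=(\na_i-h_i)\na_k\eta_i=(\na_i-h_i)(\na_i\eta_k-2\na_i\xi_k).
\end{align*}
Consequently, every compactly supported smooth vector field $Y$ satisfies
\begin{align}\label{E402}
\frac12\int\la\eta,Y\ra\,d\nu=\int\Hess v(\eta,Y)\,d\nu+\int\la2\na\xi-\na\eta,\na Y\ra\,d\nu.
\end{align}

Set $w=\sqrt{1+|\eta|^2}$ and $W=\eta/w$. Then
\begin{align*}
|W|\le1,\qquad\la\eta,W\ra=w-w^{-1}\ge|\eta|-1,\qquad\la\na_i\eta,W\ra=\na_iw.
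\end{align*}
Furthermore, $\na_iW=S(\na_i\eta)$, where $S=w^{-1}(\mathrm{Id}-W\otimes W)$ is symmetric with eigenvalues in $(0,1]$. Hence $\la\na\eta,\na W\ra\ge|\na W|^2$, and so
\begin{align}\label{E403}
\la2\na\xi-\na\eta,\na W\ra\le2|\na\xi||\na W|-|\na W|^2\le|\na\xi|^2.
\end{align}
We take $Y=\chi_jW$ in \eqref{E402}. By \eqref{E403}, \eqref{E204} and the Cauchy--Schwarz inequality,
\begin{align*}
\frac12\int\chi_j(|\eta|-1)\,d\nu\le\ep a+b^2+2\int|\na\xi||\na\chi_j|\,d\nu-\int\la\na w,\na\chi_j\ra\,d\nu.
\end{align*}
An integration by parts gives
\begin{align*}
-\int\la\na w,\na\chi_j\ra\,d\nu=\int w\big(\Delta_f\chi_j+\la\na v,\na\chi_j\ra\big)\,d\nu.
\end{align*}
Since $|\na\xi|$, $w$ and $|\na v|$ belong to $L^2(\nu)$, both cutoff errors tend to $0$ by \eqref{E202} and dominated convergence. In the limit, $\frac12\big(\int|\eta|\,d\nu-1\big)\le\ep a+b^2$, which is the desired estimate.
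\end{proof}

\section{Proof of the main theorem}

We first relate $a$ to the scalar curvature and compare its values at different times. Part (i) below, and part (ii) with $q=2$, are the counterparts of estimates in \cite{JS26} and \cite[Section 2]{LZ26}.

\begin{prop}\label{P501}
On a K\"ahler Ricci shrinker, the following hold.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $R(x)\le e\,(n+a^2(1))$.
\item For $t>0$, we have $a(t)\le e^{s/2}\|\eta_{t+s}\|_{q,t+s}$ if $q=2$ and $s>0$, or if $q=3/2$ and $s\ge1$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $u\in C_c^\infty(M)$ and $U(s):=e^sP_su$; here $s$ is the time variable of $\square$. By Theorem \ref{T201} (i), $U$ and $\na U$ are bounded on finite time intervals. From \eqref{E204} and the commutation formula $\Delta_f\na U=\na\Delta_fU+\frac12\na U$, we see that
\begin{align}\label{E501}
\square(e^{-s/2}\xi)=0,\qquad\square(e^{-s/2}\na U)=0.
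\end{align}

(i) Consider
\begin{align*}
G:=e^{-s}\big(|\xi|^2-|\xi-\na U|^2\big)=e^{-s}\big(2\la\xi,\na U\ra-|\na U|^2\big).
\end{align*}
The skew-symmetric tensor $\na\xi$ is orthogonal to $\Hess U$, so \eqref{E501} gives $\square G=2e^{-s}|\Hess U|^2\ge0$. Since $|\xi|^2\le f$, Lemma \ref{L202} applies, and
\begin{align*}
e^{-1}(f-R)(x)\ge G(x,1)\ge P_1(f-R)(x)-\|\xi-\na u\|_{2,1}^2\ge e^{-1}f(x)-n-\|\xi-\na u\|_{2,1}^2.
\end{align*}
The last step uses \eqref{E203} and Proposition \ref{P301}. Cancelling $e^{-1}f(x)$ and minimizing over $u$ proves (i).

(ii) By \eqref{E501}, $\zeta:=e^{-s/2}(\xi-\na U)$ solves $\square\zeta=0$. Hence $\square\sqrt{\delta+|\zeta|^2}\le0$ for every $\delta>0$. Applying Lemma \ref{L202} to $-\sqrt{\delta+|\zeta|^2}$ and letting $\delta\to0$, we obtain
\begin{align*}
|\xi-\na U(s)|\le e^{s/2}P_s|\xi-\na u|.
\end{align*}
By \eqref{E202}, $\na(\chi_jU(s))\to\na U(s)$ in $L^2(\nu_t)$. Together with Theorem \ref{T201} (iii), this gives
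\begin{align*}
a(t)\le\|\xi-\na U(s)\|_{2,t}\le e^{s/2}\|\xi-\na u\|_{q,t+s}.
\end{align*}
Now let $\xi-\na u$ tend to $\eta_{t+s}$ in $L^2(\nu_{t+s})$, and hence in $L^q(\nu_{t+s})$.
\end{proof}

The passage from scalar to sectional curvature is the following result.

\begin{thm}[{\cite[Theorem 1.1]{MW15}}]\label{T501}
If a Ricci shrinker of real dimension four satisfies $\sup_MR<\infty$, then $\sup_M|\Rm|<\infty$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{T101}]
Fix $x\in M$, an integer $k\ge1$, and $t\in(k+1,k+2)$. Proposition \ref{P501} (ii) with $q=3/2$, followed by H\"older's inequality, gives
\begin{align*}
a^3(k)\le e^{3(t-k)/2}\|\eta_t\|_{3/2,t}^3\le e^{3(t-k)/2}\,a^2(t)\,\|\eta_t\|_{1,t}.
\end{align*}
The case $q=2$ gives $a(t)\le e^{(k+2-t)/2}a(k+2)$. Inserting Theorem \ref{T102} (B), we find for almost every such $t$ that
\begin{align*}
a^3(k)\le e^3a^2(k+2)\big(1+2b^2(t)+2\ep(t)\,a(k+2)\big).
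\end{align*}
Set $\ep_k:=\big(\int_{k+1}^{k+2}\ep^2\,dt\big)^{1/2}$. Integrating in $t$ and using Theorem \ref{T102} (A), we arrive at
\begin{align}\label{E502}
a^3(k)\le e^3a^2(k+2)\big(5n+2\ep_k\,a(k+2)\big).
\end{align}

Let $K:=10e^3n$ and $A_k:=\max\{a(k),K\}$. The right side of \eqref{E502} is at most
\begin{align*}
\Big(\frac12+2e^3\ep_k\Big)A_{k+2}^3\le\big(1+2e^6\ep_k^2\big)A_{k+2}^3.
\end{align*}
Since also $K\le A_{k+2}$, it follows that
\begin{align}\label{E503}
A_k^3\le\exp\big(2e^6\ep_k^2\big)\,A_{k+2}^3.
\end{align}
By \eqref{E205}, $A_k=K$ for all large $k$. Multiplying \eqref{E503} over odd $k$ and using Theorem \ref{T102} (A) again, we obtain
\begin{align*}
a^3(1)\le K^3\exp\Big(2e^6\int_1^\infty\ep^2\,dt\Big)\le K^3\exp\Big(e^6\Big(\frac n2-\bmu\Big)\Big).
\end{align*}
Proposition \ref{P501} (i) now yields
\begin{align*}
R(x)\le en+100e^7n^2\exp\Big(\frac{2e^6}3\Big(\frac n2-\bmu\Big)\Big).
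\end{align*}
The right side is independent of $x$. Proposition \ref{P302} implies $n-\bmu\ge n/2\ge1$, so the right side is at most $e^{C(n-\bmu)}$ for an absolute constant $C$. When $n=4$, Theorem \ref{T501} then bounds the sectional curvature.
\end{proof}

\begin{rem}
Zhang \cite[Theorem 0.1]{Zh26} has shown that the entropy of a K\"ahler Ricci shrinker is bounded below in terms of the dimension. With this input, which is also used in \cite{LZ26}, Theorem \ref{T101} gives the bound $R\le C(n)$ of \cite[Theorem 1.1]{LZ26}. Zhang's theorem plays no role in the proof above.
\end{rem}

\end{document}
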